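\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand*{\QED}{\hfill\ensuremath{\square}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\w}{\boldsymbol{\omega}}
\newcommand{\Bmin}{B_{\min}}

\begin{document}

\title{A short proof of the stability condition for redundancy scheduling with scaled Bernoulli service requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under redundancy scheduling a job is sent to $d$ out of $N$ servers and leaves when one of its replicas has been served. The work that a job generates then depends on the state that it finds, which makes the stability condition hard to determine. Raaijmakers, Borst and Boxma showed that for scaled Bernoulli service requirements the stability condition of a related single-server queue, which is always sufficient, becomes nearly necessary as the scale grows. Their proof couples the system to an auxiliary one and estimates how long the workloads remain unequal.

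We derive their theorem by considering a single arrival. In every state, the expected increase of a fixed weighted sum of the $d$-th largest workload and the total workload is at least the mean of the minimum of $d$ service requirements. The theorem then follows from a law of large numbers. The argument gives an explicit error term that does not depend on the shape of the service requirement distribution, and it does not require Poisson arrivals.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Redundancy scheduling protects jobs in a parallel-server system against long queues and slow executions. In the cancel-on-completion (c.o.c.) version, replicas of a job join the queues of $d$ randomly selected servers, and all of them are removed when one has been fully served. Several servers may thus work on the same job at once. How much effort this costs depends on the differences between their workloads, so the load of the system cannot be read off from its parameters.

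Few explicit stability conditions are known for independent replicas and first-come first-served (FCFS) queues, see the survey by Anton \textit{et al.}~\cite{AAJV}. Gardner \textit{et al.}~\cite{GHSVZ} showed that for exponential service requirements replication leaves the stability region unchanged. For general service requirements, Mendelson~\cite{M} obtained a sufficient condition in a discrete-time model by means of a quadratic Lyapunov function. Stolyar~\cite{S} gave an implicit characterization of the critical arrival rate in a broad class of c.o.c.\ systems.

The work closest to ours is that of Raaijmakers, Borst \& Boxma~\cite{RBB}. They proved that the system is stable if $\lambda\E[\Bmin]<1$, where $\lambda$ is the arrival rate and $\Bmin$ is the smallest of the $d$ service requirements of a job. Their main theorem states that this condition is asymptotically nearly necessary for scaled Bernoulli service requirements, which are of order $K$ with probability $1/K$ and zero otherwise. They prove it by showing that for large $K$ all workloads are equal most of the time. This involves an auxiliary system, a sample-path comparison of the ordered workloads, and an estimate of excursion lengths through renewal functions and Wald's equation. We know of no other proof.

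In the present paper we prove the same theorem without these tools. When all workloads are equal, an arrival raises the $d$-th largest of them by $\Bmin$. When they are not, part of this increase may be lost. However, the same imbalance allows an arrival to add work to the least-loaded server. The loss requires $d$ non-zero service requirements, whereas the gain requires only one. A multiple of order $K^{-(d-1)}$ of the total workload therefore makes up for the loss in every state, and there is no need to know how often the workloads are equal.

The contrast between these two kinds of jobs is taken from~\cite{RBB}, as is the idea of considering jobs that sample the $d-1$ most-loaded servers and the least-loaded one. Deducing instability from a positive drift is a classical technique, see for instance~\cite{FMM}. Our contribution is the test function, which reduces the theorem to a one-step inequality. No result of~\cite{RBB} is used in the proof.

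Section~\ref{sec:model} describes the model and recalls the sufficient stability condition. Section~\ref{sec:necessary} contains the complete proof of the theorem. Section~\ref{sec:capacity} records the resulting bounds for the system capacity, and Section~\ref{sec:conclusion} concludes.

\section{Workload dynamics and sufficient stability condition}
\label{sec:model}

The model is that of~\cite{RBB}. There are $N$ FCFS servers of unit speed, and jobs arrive as a Poisson process of rate $\lambda>0$. Each job samples a uniformly random set $S$ of $d$ servers, where $2\le d\le N$. Its replicas have service requirements $B_j$, $j\in S$, which are independent copies of a random variable $B\ge0$ with finite mean. All these choices are independent across jobs and independent of the arrival epochs. We write $\Bmin=\min_{j\in S}B_j$ and $x^+=\max\{x,0\}$.

The workload $\omega_i$ of server $i$ is the time that it would take to become idle if no further jobs arrived. We write $\w=(\omega_1,\dots,\omega_N)$, and $\omega_{(1)}\ge\dots\ge\omega_{(N)}$ for the ordered workloads, with ties broken by server index. Between arrivals every positive workload decreases at unit rate. A job that finds state $\w$ is completed after a time $T$ and changes the state to $\w'$, where
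\begin{equation}
\label{eq:update}
T=\min_{j\in S}(\omega_j+B_j),\qquad
\omega_i'=\begin{cases}\max\{\omega_i,T\}, & i\in S,\\ \omega_i, & i\notin S.\end{cases}
\end{equation}
In particular, an arrival lowers no workload, and it adds at most $B_i$ to the workload of server $i\in S$.

\begin{example}
\label{ex:two}
Let $N=4$, $d=2$ and $\w=(6,6,3,1)$. A job with service requirements $(7,8)$ at servers $3$ and $4$ leads to $\w'=(6,6,9,9)$, so $\omega_{(2)}$ increases by $3$, although $\Bmin=7$. A job with service requirements $(0,8)$ at servers $1$ and $4$ leads instead to $\w'=(6,6,3,6)$, so the total workload increases by $5$, although $\Bmin=0$.
\end{example}

We call the system \textit{stable} if the workload process is positive Harris recurrent. The precise definition will not matter: whenever we assert instability, we show that the maximum workload tends to infinity almost surely from every initial state.

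By~\eqref{eq:update} we have $\omega_{(1)}'\le\omega_{(1)}+\Bmin$. The maximum workload is therefore dominated by that of an $M/G/1$ queue with service requirement $\Bmin$, and
\begin{equation}
\label{eq:sufficient}
\lambda\E[\Bmin]<1
\end{equation}
is sufficient for stability~\cite[Proposition~1]{RBB}.

\textit{Scaled Bernoulli} service requirements with scale $K\ge1$ are given by
\[
B=\begin{cases} KX, & \text{with probability } 1/K,\\ 0, & \text{with probability } 1-1/K,\end{cases}
\]
where $X$ is any strictly positive random variable with $\E[X]=1$. If $X_1,\dots,X_d$ are independent copies of $X$, then
\begin{equation}
\label{eq:bernoulli}
\Prob(B>0)=\frac1K,\qquad \E[\Bmin]=\frac{\E[\min\{X_1,\dots,X_d\}]}{K^{d-1}}.
\end{equation}

\section{Necessary stability condition}
\label{sec:necessary}

In this section we first obtain a necessary stability condition for an arbitrary distribution of $B$, and then specialize it to the scaled Bernoulli case. Define
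\[
q=\Prob(B>0),\qquad c=\binom Nd q^{d-1},\qquad V(\w)=\omega_{(d)}+c\sum_{i=1}^N\omega_i .
\]
The following lemma is the heart of the proof. Its two steps correspond to the two jobs in Example~\ref{ex:two}.

\begin{lemma}
\label{lem:drift}
In every state $\w$, an arrival satisfies $\E[V(\w')-V(\w)]\ge\E[\Bmin]$.
\end{lemma}

\noindent\textbf{Proof:}
Let $g=\omega_{(d)}-\omega_{(N)}$. After the arrival, the $d$ sampled servers all have workload at least $T\ge\omega_{(N)}+\Bmin$. Since no workload decreases,
\begin{equation}
\label{eq:top}
\omega_{(d)}'-\omega_{(d)}\ge(\Bmin-g)^+ .
\end{equation}

With probability $1/\binom Nd$, the set $S$ consists of the $d-1$ most-loaded servers and the least-loaded server, say $\ell$. In that case $T\ge\min\{\omega_\ell+B_\ell,\omega_{(d)}\}$, so $\omega_\ell$ increases by at least $\min\{B_\ell,g\}$. Hence
\begin{equation}
\label{eq:total}
c\,\E\Big[\sum_{i=1}^N(\omega_i'-\omega_i)\Big]\ge q^{d-1}\,\E[\min\{B,g\}].
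\end{equation}

Adding the expectation of~\eqref{eq:top} to~\eqref{eq:total}, and using $q\ge\Prob(B>x)$ for $x\ge0$, we obtain
\begin{align}
\E[V(\w')-V(\w)]
&\ge\int_g^\infty\Prob(B>x)^d\,\mathrm{d}x+\int_0^g q^{d-1}\Prob(B>x)\,\mathrm{d}x \label{eq:integrals}\\
&\ge\int_0^\infty\Prob(B>x)^d\,\mathrm{d}x=\E[\Bmin]. \tag*{$\square$}
\end{align}

Thus arrivals raise $V$ at a mean rate of at least $\lambda\E[\Bmin]$, while service lowers it at a rate of at most $1+Nc$. To turn this into an almost sure statement we use the strong law for bounded martingale differences: if $(Y_n)$ is uniformly bounded and adapted to a filtration $(\mathcal F_n)$, then $n^{-1}\sum_{k\le n}(Y_k-\E[Y_k\mid\mathcal F_{k-1}])\to0$ almost surely. (This follows from Azuma's inequality~\cite{A} and the Borel--Cantelli lemma.)

\begin{proposition}
\label{prop:growth}
From every initial state, almost surely,
\[
\liminf_{t\to\infty}\frac{\omega_{(1)}(t)}{t}\ge\frac{\lambda\E[\Bmin]}{1+Nc}-1 .
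\]
In particular, a stable system satisfies
\begin{equation}
\label{eq:necessary}
\lambda\E[\Bmin]\le1+N\binom Nd\Prob(B>0)^{d-1}.
\end{equation}
\end{proposition}

\noindent\textbf{Proof:}
Let $D_n$ be the jump of $V$ at the $n$-th arrival. Let $\mathcal F_n$ be generated by all arrival epochs and by the sampled servers and service requirements of the first $n$ jobs. We have $0\le D_n\le U_n$, where $U_n$ is $1+c$ times the sum of the $d$ service requirements of job $n$. The $U_n$ are identically distributed with finite mean, and $U_n$ is independent of $\mathcal F_{n-1}$. For any $L>0$, Lemma~\ref{lem:drift} therefore gives
\[
\E[\min\{D_n,L\}\mid\mathcal F_{n-1}]\ge\E[\Bmin]-\E[(U_1-L)^+].
\]
Applying the strong law to $\min\{D_n,L\}$ and letting $L\to\infty$ through the integers, we find that $\liminf_n n^{-1}\sum_{k\le n}D_k\ge\E[\Bmin]$ almost surely.

Between arrivals each $\omega_i$, and hence also $\omega_{(d)}$, decreases at rate at most~$1$. If $A(t)$ denotes the number of arrivals in $(0,t]$, it follows that
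\[
(1+Nc)\,\omega_{(1)}(t)\ge V(\w(t))\ge\sum_{k\le A(t)}D_k-(1+Nc)t .
\]
Now divide by $(1+Nc)t$ and use that $A(t)/t\to\lambda$ almost surely. \QED

\medskip
We arrive at the main theorem of~\cite{RBB}, with an explicit threshold that depends neither on $\lambda$ nor on the distribution of $X$.

\begin{theorem}
\label{thm:main}
Let $\epsilon>0$ and $K_\epsilon(d,N)=\big(N\binom Nd/\epsilon\big)^{1/(d-1)}$. If the system with independent scaled Bernoulli service requirements of scale $K>K_\epsilon(d,N)$ is stable, then
\[
(1-\epsilon)\,\frac{\lambda\E[\min\{X_1,\dots,X_d\}]}{K^{d-1}}<1 .
\]
\end{theorem}

\noindent\textbf{Proof:}
The claim is trivial for $\epsilon\ge1$. For $\epsilon<1$, Equations~\eqref{eq:bernoulli} and~\eqref{eq:necessary} give
\begin{equation*}
\frac{\lambda\E[\min\{X_1,\dots,X_d\}]}{K^{d-1}}\le1+\frac{N\binom Nd}{K^{d-1}}<1+\epsilon<\frac1{1-\epsilon}. \tag*{$\square$}
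\end{equation*}

\begin{remark}
The assumption $d\ge2$ is implicit in~\cite{RBB} and cannot be dropped. For $d=1$ the system consists of $N$ ordinary $M/G/1$ queues, and it is stable for all $\lambda<N$, whatever the value of $K$.
\end{remark}

\begin{remark}
The analysis in~\cite{RBB} is based on the surplus workload $\omega^+=\sum_i(\omega_{(1)}-\omega_i)$. In states where the $d$ largest workloads coincide, $V=(1+Nc)\,\omega_{(1)}-c\,\omega^+$, so $V$ may be viewed as a multiple of the maximum workload with a small penalty for surplus. Using $\omega_{(d)}$ instead of $\omega_{(1)}$ makes Lemma~\ref{lem:drift} valid in all states.
\end{remark}

\section{Bounds for the system capacity}
\label{sec:capacity}

Let $\lambda^*$ denote the capacity, i.e., the supremum of the arrival rates for which the system is stable. For scaled Bernoulli service requirements, conditions~\eqref{eq:sufficient} and~\eqref{eq:necessary} show that for every $K\ge1$,
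\begin{equation}
\label{eq:capacity}
\frac{K^{d-1}}{\E[\min\{X_1,\dots,X_d\}]}\le\lambda^*\le\frac{K^{d-1}+N\binom Nd}{\E[\min\{X_1,\dots,X_d\}]} .
\end{equation}
The distance between the two bounds does not depend on $K$. For example, if $N=4$, $d=2$ and $X\equiv1$, then $K\le\lambda^*\le K+24$. A relative error of order $K^{-(d-1)}$ also appears in the proof of~\cite[Lemma~3]{RBB}, with a constant that involves the renewal function of $X$.

The argument also gives useful bounds when $B$ has no atom at zero. Fix $a\ge0$ and take $q=\Prob(B>a)$ in the definition of $V$. The derivation of~\eqref{eq:integrals} is unchanged, and both integrands there are at least $\Prob(B>x)^d$ for $x\ge a$. Lemma~\ref{lem:drift}, and hence Proposition~\ref{prop:growth}, then hold with $\E[(\Bmin-a)^+]$ in place of $\E[\Bmin]$. Consequently,
\begin{equation}
\label{eq:threshold}
\lambda^*\,\E[(\Bmin-a)^+]\le1+N\binom Nd\Prob(B>a)^{d-1}.
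\end{equation}

\begin{example}
Consider Weibull service requirements with $\Prob(B>x)=\exp(-x^\alpha)$, so that $\E[\Bmin]=d^{-1/\alpha}\Gamma(1+1/\alpha)$. Fix $r>0$ and take $a=r^{1/\alpha}$. Then $\Prob(B>a)=e^{-r}$, and $a/\E[\Bmin]=(dr)^{1/\alpha}/\Gamma(1+1/\alpha)\to0$ as $\alpha\downarrow0$. Since $\E[(\Bmin-a)^+]\ge\E[\Bmin]-a$, inequality~\eqref{eq:threshold} yields
\[
\limsup_{\alpha\downarrow0}\lambda^*\E[\Bmin]\le1+N\binom Nd e^{-(d-1)r}.
\]
Letting $r\to\infty$ and using~\eqref{eq:sufficient}, we conclude that $\lambda^*\E[\Bmin]\to1$ as $\alpha\downarrow0$.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have derived the asymptotically necessary stability condition of Raaijmakers, Borst \& Boxma from one inequality for the effect of a single arrival. The proof gives the explicit capacity bounds~\eqref{eq:capacity}. It bypasses, and does not reprove, their finding that the workloads are equal most of the time, which is of independent interest.

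The only properties of the arrival process used in Section~\ref{sec:necessary} are that $A(t)/t\to\lambda$ almost surely and that the epochs are independent of the sampled servers and service requirements. The workload therefore grows linearly for every such arrival process when~\eqref{eq:necessary} fails. This supplies an extension of the necessary condition that was left open in~\cite{RBB}.

We have not tried to optimize the constant $N\binom Nd$. Finding the correct dependence on $N$ would show how fast the number of servers may grow with $K$ before additional servers noticeably increase the capacity.

\end{document}
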